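\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{namedThm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Circle patterns with independent cone angles\\ at centers and vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We study patterns of circles on Euclidean and hyperbolic cone surfaces, with one circle for each face of a cellular decomposition. Bobenko and Springborn \cite{BS} determined when such a pattern exists with given exterior intersection angles $\theta_e$ and given cone angles $\Phi_f$ at the centers, and showed that it is unique. In their patterns, all circles around a vertex $v$ pass through one point. The cone angle $\Theta_v$ at this point cannot be prescribed: it equals the sum $L_v$ of the angles $\theta_e$ around $v$.

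We remove this restriction. The circles around $v$ are only required to have the same power with respect to one point, and the cone angle $\Theta_v$ at that point becomes an independent datum. If $\Theta_v<L_v$, the point lies outside the circles, as in the known hyperideal patterns. If $\Theta_v>L_v$, it lies inside all of them. This second case is the main new one. It corresponds to a finite vertex, of any valence, of a hyperbolic polyhedron with cone singularities.

Theorem \ref{thm:unique} gives uniqueness for all $\theta$ and $\Phi$ as long as $\Theta_v\le\max(2\pi,L_v)$. At finite vertices with $\Theta_v\ge\pi$ it needs a condition on the radii, which holds whenever no disc contains the center of a neighbor. Theorem \ref{thm:exist} characterizes existence by linear inequalities, in a smaller range that includes the theorem of Bobenko and Springborn for closed surfaces. Theorem \ref{thm:sharp} shows that the constant $2\pi$ is optimal and that the condition on the radii cannot be dropped.

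The proofs use an extension of the functionals of \cite{BS}. At a finite vertex its second derivative contains negative terms. We control them by Wirtinger's inequality on a circle of length $\Theta_v$, and this is where the constant $2\pi$ comes from.

\section{A brief survey of relevant results}

Throughout, $\Sigma$ is a closed, connected, oriented cellular surface with faces $F$, edges $E$ and vertices $V$. Loops and multiple edges are allowed. We write $\theta^*=\pi-\theta$. The following theorem builds on work of Rivin \cite{Riv} and Leibon \cite{Lei}, among others.

\begin{namedThm}[Bobenko and Springborn]
Let $\theta\in(0,\pi)^E$ and $\Phi\in(0,\infty)^F$. For nonempty $F'\subset F$, consider the inequality $\sum_{f\in F'}\Phi_f\le\sum 2\theta^*_e$, where $e$ runs over the edges incident with $F'$. A hyperbolic pattern with these angles, whose circles pass through the vertices, exists if and only if all these inequalities hold strictly. A Euclidean one exists if and only if they hold strictly for $F'\neq F$ and with equality for $F'=F$. The pattern is unique up to isometry or similarity, respectively.
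\end{namedThm}

Hyperideal patterns with prescribed $\Theta_v$, but with no singularities at the centers, were classified by Schlenker \cite{Sch}. Variational principles for them are due to Springborn \cite{Spr} and to Bobenko, Dimitrov and Sechelmann \cite{BDS}. Thurston \cite{Thu} and Chow and Luo \cite{CL} allow any $\Phi$, and vertices of every kind, but assume that all vertices are trivalent, that $\Theta_v=2\pi$, and that $\theta^*\le\pi/2$. After the orthogonal circles are added, their theorem also covers hyperideal patterns with $\theta^*\le\pi/2$ and both kinds of singularities. Zhou \cite{Zho} admits certain obtuse angles. For spherical surfaces, which we do not consider, see Nie \cite{Nie}.

Finite vertices of higher valence are harder, because the dihedral angles at such a vertex do not determine its link. Hodgson and Rivin \cite{HR}, and Fillastre and Izmestiev \cite{FI} for cusps, prescribe the links as well. Whether the dihedral angles suffice is Stoker's problem. Infinitesimal and local rigidity were proved in \cite{MM,Mon,Wei}, for compact convex hyperbolic polyhedra and for closed cone-manifolds with angles less than $2\pi$. A proof of global rigidity for compact convex polyhedra in $H^3$ is given in the recent preprint \cite{St}. We use none of these results. Our patterns have any genus and arbitrarily large cone angles $\Phi_f$.

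Three of our tools come from elsewhere. The triangles from which we build patterns belong to the discrete conformal structures of Glickenstein and Thomas \cite{GT}, who also establish the variational nature of such structures. Extending a convex functional by degenerate triangles is an idea of Bobenko, Pinkall and Springborn \cite{BPS} and of Luo \cite{Luo}. Replacing an interpolated function by the largest support function below it goes back to Alexandrov; for geometric means, compare \cite{BLYZ}.

\section{Main results}\label{sec:main}

Around a vertex of $\Sigma$, edges alternate with \emph{corners} of faces. In sums around a vertex, a loop is counted twice and a face once for each of its corners. In this sense, $L_v=\sum\theta_e$.

Fix $\theta\in(0,\pi)^E$. Choose a radius $r_f>0$ for each face and a real number $\kappa_v$ for each vertex, with $\kappa_v<1$ in the hyperbolic case. For an edge $e$ between faces $f$ and $g$, draw two circles with radii $r_f,r_g$ and centers $c_f,c_g$, so that the two radii to an intersection point enclose the angle $\theta_e$. For each end $v$ of $e$, erect a triangle over the segment $c_fc_g$. The distance $s$ from its apex $p_v$ to the center of either circle, of radius $r$, is given by
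\begin{equation}\label{eq:power}
s^2=r^2-\kappa_v\qquad\text{or}\qquad\cosh s=\sqrt{1-\kappa_v}\,\cosh r
\end{equation}
in the Euclidean or hyperbolic case. We require the two triangles to be non-degenerate and put them on opposite sides of the segment.

These triangles glue together to a cone surface. Its cone angles at $c_f$ and $p_v$ are $\Phi_f$ and $\Theta_v$. The triangles with apex $p_v$ form the \emph{cell} of $v$. We call it \emph{convex} if all its angles at the centers are less than $\pi$.

\begin{definition}
A \emph{circle pattern} is a surface glued in this way in which every cell with $\kappa_v\ne0$ is convex. The vertex $v$ is \emph{hyperideal}, \emph{ideal} or \emph{finite} if $\kappa_v$ is negative, zero or positive.
\end{definition}

If all vertices are ideal, these are exactly the patterns of \cite{BS}, glued from kites. In general, $\kappa_v$ has the sign of $\Theta_v-L_v$ (proposition \ref{prop:cell}). The names come from hyperbolic space: in the Euclidean case, the hemispheres over the circles around a finite vertex meet at height $\sqrt{\kappa_v}$ above $p_v$.

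As in \cite{BS}, let $\rho=\log r$ in the Euclidean case and $\rho=\log\tanh(r/2)$ in the hyperbolic case. We call a pattern \emph{balanced at $v$} if
\begin{equation}\label{eq:bal}
\exp(-|\rho_f-\rho_g|)>\cos\theta_e
\end{equation}
for every edge $e$ at $v$, with faces $f$ and $g$. This is no restriction if $\theta_e^*\le\pi/2$.

\begin{theorem}\label{thm:unique}
Let $\theta\in(0,\pi)^E$, $\Phi\in(0,\infty)^F$ and $\Theta\in(0,\infty)^V$, with
\[
\Theta_v\le\max(2\pi,L_v)\quad\text{for all }v\in V.
\]
Consider the circle patterns with these angles that are balanced at every vertex for which both $\Theta_v>L_v$ and $\Theta_v\ge\pi$. There is at most one such Euclidean pattern up to similarity, and at most one such hyperbolic pattern up to isometry.
\end{theorem}

By the law of cosines, $c_f$ lies outside the open disc of $g$ if and only if $r_f\ge 2r_g\cos\theta_e$, respectively $\tanh(r_f/2)\ge\tanh r_g\cos\theta_e$. Either inequality implies $\exp(\rho_f-\rho_g)>\cos\theta_e$. This gives the following corollary.

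\begin{corollary}
If $\Theta_v\le\max(2\pi,L_v)$ for all $v$, then $\theta$, $\Phi$ and $\Theta$ determine a pattern among those in which no disc contains the center of a neighbor.
\end{corollary}

To state the existence theorem, let $F'\subset F$ and let $m_v$ be the number of corners at $v$ that belong to faces in $F'$. If $m_v=0$, put $C_v(F')=0$. Otherwise put
\begin{equation}\label{eq:C}
\sigma_v=\sum\theta_e^*+L_v-\Theta_v,\qquad
C_v(F')=\begin{cases}\sigma_v&\text{if }\Theta_v=L_v,\\ \min(\sigma_v,\pi m_v)&\text{if }\Theta_v\ne L_v,\end{cases}
\end{equation}
where the sum runs over the edges at $v$ that are adjacent to one of these corners.

\begin{theorem}\label{thm:exist}
Let $\theta\in(0,\pi)^E$, $\Phi\in(0,\infty)^F$ and $\Theta\in(0,\infty)^V$. Assume the following at every vertex with $\Theta_v\ne L_v$.
\begin{enumerate}
\item[(a)] Either $\Theta_v<\max(\pi,L_v)$, or else $\Theta_v\le2\pi$, the valence of $v$ is at least three, and $\theta_e\ge\pi/2$ for all edges at $v$.
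\item[(b)] For each corner at $v$, with face $f$ and edges $e,e'$, either $\theta_e+\theta_{e'}\ge\pi$, or else $\Phi_f\le2\pi$ and $f$ has at least three sides.
\end{enumerate}
Then a hyperbolic circle pattern with these angles exists if and only if
\begin{equation}\label{eq:ineq}
\sum_{f\in F'}\Phi_f<\sum_{v\in V}C_v(F')
\end{equation}
for all nonempty $F'\subset F$. A Euclidean one exists if and only if \eqref{eq:ineq} holds for all nonempty $F'\neq F$ and the two sides are equal for $F'=F$. The pattern is unique up to isometry or similarity, respectively.
\end{theorem}

If $\Theta_v=L_v$ for all $v$, then (a) and (b) are void, and this is the theorem of Bobenko and Springborn. Under (b), the convexity required in the definition of a pattern is automatic (proposition \ref{prop:auto}).

\begin{theorem}\label{thm:sharp}
(i) For every $\Theta_0>2\pi$ there are two non-similar Euclidean patterns with the same $\Sigma,\theta,\Phi$ that are balanced at all vertices and have $\Theta_v=\Theta_0$ for all $v$. There are also two such hyperbolic patterns that are not isometric.

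(ii) There are two non-similar Euclidean patterns with the same $\Sigma,\theta,\Phi,\Theta$ in which every vertex is ideal or has $\Theta_v=2\pi$.
\end{theorem}

Similarities and isometries are understood to respect the labelling by $\Sigma$. Two questions remain open. We do not know the exact threshold for $\Theta_v$, between $\pi$ and $2\pi$, beyond which unbalanced patterns can fail to be unique. We also have no existence criterion without (a) and (b).

\section{The proof of theorem \ref{thm:unique}}

The proof works with one cell at a time. We first eliminate $\kappa_v$ by means of the prescribed angle $\Theta_v$. Then we show that the angles of the cell are, up to sign, the gradient of a locally convex function of $\rho$. The domain of this function is not convex in general, so a further argument is needed to compare two distant cells.

\subsection{The cell of a vertex}

Fix a vertex of valence $n$ and drop the index $v$. Its corners $i$ are given independent radii $r_i$. Let $\eps\in\{0,-1\}$ be the curvature of the surface, and put
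\[
h_i=1/r_i\ \text{ or }\ \coth r_i,\qquad A_i=\sqrt{h_i^2+\eps},\qquad B_i=\sqrt{1-\kappa h_i^2},\qquad\lambda=\sqrt{1+\eps\kappa}.
\]
Thus $h=\exp(-\rho)$ or $h=\cosh\rho$, and $dh=-A\,d\rho$ in both cases. For an edge $e$ between corners $i$ and $j$, put
\[
t_{ie}=\frac{h_j-h_i\cos\theta_e}{\sin\theta_e},\qquad R_e^2=h_i^2+t_{ie}^2=h_j^2+t_{je}^2,\qquad Y_e=\sqrt{1-\kappa R_e^2}.
\]
The following formulas are derived in the appendix. The triangle of $e$ is non-degenerate if and only if $\kappa R_e^2<1$. Its angle $\varphi_{ie}$ at $c_i$ and its angle $\alpha_e=\beta_{ie}+\beta_{je}$ at the apex are given by
\begin{equation}\label{eq:angles}
\cot\varphi_{ie}=\frac{\lambda t_{ie}}{A_iY_e},\qquad\beta_{ie}=\arctan\frac{t_{ie}}{h_iY_e},
\end{equation}
and
\begin{equation}\label{eq:alpha}
\cos\alpha_e=\frac{\cos\theta_e-\kappa h_ih_j}{B_iB_j},\qquad\sin\alpha_e=\frac{Y_e\sin\theta_e}{B_iB_j}.
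\end{equation}
For a corner $i$ with edges $e,e'$, let
\[
\psi_i=\varphi_{ie}+\varphi_{ie'},\qquad l_i=t_{ie}+t_{ie'},\qquad b_i=\frac1{B_i^2}\Big(\frac{t_{ie}}{Y_e}+\frac{t_{ie'}}{Y_{e'}}\Big).
\]
So $\psi_i$ is the angle of the cell at $c_i$. The function $t\mapsto t/\sqrt{B_i^2-\kappa t^2}$ is odd and increasing. Hence $\pi-\psi_i$, $\beta_{ie}+\beta_{ie'}$ and $b_i$ all have the sign of $l_i$. In particular, \emph{the cell is convex if and only if all $l_i>0$}. This condition is linear in $h$ and does not involve $\kappa$.

Let $T(h,\kappa)=\sum_e\alpha_e$ be the angle sum at the apex. The derivatives are
\begin{align}
dT&=-\kappa\sum_iA_ib_i\,d\rho_i+\frac12\sum_ih_ib_i\,d\kappa,\label{eq:dT}\\
d\varphi_{ie}&=\frac{\lambda}{Y_e}\,\frac{A_iA_j\,d\rho_j-(h_ih_j+\eps\cos\theta_e)\,d\rho_i}{(R_e^2+\eps)\sin\theta_e}
+\frac{t_{ie}}{B_i^2Y_e}\Big(\kappa\lambda h_i\,d\rho_i-\frac{A_i}{2\lambda}\,d\kappa\Big).\label{eq:dphi}
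\end{align}

Call a corner \emph{flat} if $l_i=0$. It has $\psi_i=\pi$ and contributes nothing to $T=\sum\beta_{ie}$. A flat corner can be deleted, with $e$ and $e'$ replaced by one edge of angle $\theta_e+\theta_{e'}$, and this leaves the remaining numbers $t$ unchanged. To see this, draw lines in the Euclidean plane at distances $h_i$ from the origin, with consecutive normals enclosing the angles $\theta_e$. Then $t_{ie}$ is the signed distance along line $i$ from its foot point to the intersection with line $j$, and $l_i=0$ means that three consecutive lines are concurrent. The new angle is less than $\pi$, because it is the sum of two terms of the form $\arctan(t/h)$.

\begin{proposition}\label{prop:cell}
Suppose all $l_i\ge0$. Then $T(h,\cdot)$ has positive derivative on the interval $\kappa<1/\max R_e^2$. It tends to $0$ at the left end, equals $L$ at $\kappa=0$, and has a limit $\ge\pi$ at the right end. So if $\Theta<\pi$ or $\Theta\le L$, the equation $T=\Theta$ has a unique solution $\kappa$, which depends continuously on $h$.
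\end{proposition}

\begin{proof}
For $\kappa=0$ we have $\alpha_e=\theta_e$. Thus $T(h,0)=L>0$, and not all corners are flat. By \eqref{eq:dT}, the derivative is positive. As $\kappa\to-\infty$, all $\beta_{ie}\to0$.

For the right end, delete the flat corners and take an edge $e$ with maximal $R_e$. If $t_{ie}\le0$, then $t_{ie'}>|t_{ie}|$ and $R_{e'}>R_e$, which is impossible. So $t_{ie}$ and $t_{je}$ are positive, and $\alpha_e\to\pi$ as $Y_e\to0$.
\end{proof}

\subsection{The functional. Local convexity}

Near a convex cell, the equation $T=\Theta$ defines $\kappa$ as an analytic function of $\rho$. Near an ideal cell, convex or not, we keep $\kappa=0$. In both cases the $\psi_i$ become functions of $\rho$, and by \eqref{eq:dT} and \eqref{eq:dphi} their Jacobian is symmetric. So locally there is a function $S_v$ with $dS_v=-\sum\psi_i\,d\rho_i$. The patterns with angles $\theta,\Phi,\Theta$ are the critical points of
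\[
S(\rho)=\sum_{v\in V}S_v+\sum_{f\in F}\Phi_f\rho_f.
\]
If all vertices are ideal, this is the functional of \cite{BS}, up to a constant.

Call a vector $w=(w_i)$ \emph{trivial} if it is constant in the Euclidean case, or zero in the hyperbolic case.

\begin{proposition}\label{prop:hess}
Suppose a cell is ideal, or convex with $\Theta\le\max(2\pi,L)$. Then the quadratic form $S_v''(w)$ is nonnegative, and it is positive unless $w$ is trivial.
\end{proposition}

\begin{proof}
For an edge $e$ between corners $i$ and $j$, let
\[
Q_e=\frac{(h_ih_j+\eps\cos\theta_e)(w_i^2+w_j^2)-2A_iA_jw_iw_j}{(R_e^2+\eps)\sin\theta_e}.
\]
In the Euclidean case, $Q_e$ is a positive multiple of $(w_i-w_j)^2$. In the hyperbolic case it is positive definite, because $h_ih_j-A_iA_j=\cosh(\rho_i-\rho_j)>\cos\theta_e$. For an ideal cell, $S_v''=\sum Q_e$, and we are done.

For a convex cell, all $b_i>0$, and \eqref{eq:dT} gives $d\kappa(w)=2\kappa\sum A_ib_iw_i/\sum h_ib_i$. With \eqref{eq:dphi},
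\begin{equation}\label{eq:H1}
S_v''(w)=\lambda\sum_e\frac{Q_e}{Y_e}-\kappa\lambda\sum_ih_ib_iw_i^2+\frac\kappa\lambda\,\frac{(\sum A_ib_iw_i)^2}{\sum h_ib_i}.
\end{equation}
If $\kappa<0$, then $\lambda\ge1$. Since $A_i\le h_i$, the Cauchy--Schwarz inequality shows that the last two terms have a nonnegative sum.

Now let $\kappa>0$, so that $L<\Theta\le2\pi$. Put $\xi_i=A_iw_i/h_i$ and
\[
W(\xi)=\sum_e\frac{h_ih_j(\xi_i-\xi_j)^2}{Y_e\sin\theta_e}-\sum_ih_ib_i\xi_i^2 .
\]
Comparing coefficients, one finds
\[
\frac{h_ih_j(\xi_i-\xi_j)^2}{\sin\theta_e}=(R_e^2+\eps)Q_e+\eps\Big(\frac{t_{ie}w_i^2}{h_i}+\frac{t_{je}w_j^2}{h_j}\Big),\qquad
\xi_i^2=\lambda^2w_i^2+\eps\frac{B_i^2w_i^2}{h_i^2}.
\]
When these are inserted into $W$, the last terms cancel by the definition of $b_i$. Thus $W(\xi)=\sum(R_e^2+\eps)Q_e/Y_e-\lambda^2\sum h_ib_iw_i^2$. As $\lambda^2-\kappa(R_e^2+\eps)=Y_e^2$, equation \eqref{eq:H1} becomes
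\begin{equation}\label{eq:H2}
\lambda S_v''(w)=\sum_eY_eQ_e+\kappa\bigg(W(\xi)+\frac{(\sum h_ib_i\xi_i)^2}{\sum h_ib_i}\bigg).
\end{equation}
The expression in parentheses is the maximum of $W(\xi-c)$ over all constants $c$. It remains to find one $c$ with $W(\xi-c)\ge0$.

Put $\zeta_i=h_i\xi_i/B_i$. By \eqref{eq:alpha} and the identity $h_jB_i^2-t_{ie}\sin\theta_e=h_i(\cos\theta_e-\kappa h_ih_j)$,
\[
W(\xi)=\sum_e\frac{(\zeta_i^2+\zeta_j^2)\cos\alpha_e-2\zeta_i\zeta_j}{\sin\alpha_e}.
\]
Divide a circle of length $\Theta$ into arcs of lengths $\alpha_e<\pi$. Let $\zeta$ be the continuous function that takes the values $\zeta_i$ at the division points and satisfies $\zeta''+\zeta=0$ on each arc. Integration by parts on the arcs gives
\[
W(\xi)=\int_0^\Theta(\zeta'^2-\zeta^2).
\]
The function that belongs to the constant vector $1$ is positive. So there is a $c$ for which the function that belongs to $\xi-c$ has mean zero. Since $\Theta\le2\pi$, Wirtinger's inequality gives $W(\xi-c)\ge0$.
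\end{proof}

\subsection{Monotonicity and the uniqueness of circle patterns}

\begin{proposition}\label{prop:mono}
Consider two cells with the same angles $\theta_e$ and $\Theta$, with variables $\rho,\rho'$ and angles $\psi,\psi'$. Suppose that
\begin{enumerate}
\item[(i)] both are ideal, or
\item[(ii)] both are convex and $\Theta<\max(\pi,L)$, or
\item[(iii)] both are balanced and $L<\Theta\le2\pi$.
\end{enumerate}
Then $\sum_i(\psi_i'-\psi_i)(\rho_i'-\rho_i)\le0$, and the inequality is strict unless $\rho'-\rho$ is trivial.
\end{proposition}

\begin{proof}
Let $w=\rho'-\rho$, and let $h(\tau)$ correspond to $\rho+\tau w$ for $0\le\tau\le1$. In each case we define continuous functions $\psi_i(\tau)$ that join $\psi_i$ to $\psi_i'$, and show that
\[
G(\tau)=-\sum_i\psi_i(\tau)w_i
\]
is nondecreasing. For small $\tau$ they will be the angles of the actual cell with variables $\rho+\tau w$. Hence $G'(0)=S_v''(w)$, which gives the strict inequality. In case (i), this cell exists for all $\tau$, and proposition \ref{prop:hess} applies directly.

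\emph{Case (ii).} Here convexity may be lost along the segment. In $l_i$, the variables of the neighboring corners have positive coefficients. So the cone of vectors with all $l_i\ge0$ is closed under componentwise maxima. It contains the positive constants. Hence there is a largest vector $\tilde h\le h$ in this cone, and $\tilde h_i\ge\min_jh_j$. In particular, $\tilde h$ corresponds to positive radii. If $l_i(\tilde h)>0$, then $\tilde h_i=h_i$, since otherwise $\tilde h_i$ could be increased. Being the unique solution of a linear program, $\tilde h$ is a continuous, piecewise linear function of $h$.

Let $\psi_i(\tau)$ be the angles of the cell given by $\tilde h(\tau)$ and proposition \ref{prop:cell}. They are continuous. Because $h(\tau)$ is analytic, finitely many points divide $[0,1]$ into open intervals on which the set of flat corners is constant. On such an interval, the flat corners have $\psi_i=\pi$. Deleting them leaves a convex cell with the same $L$ and $\Theta$, whose variables are $\rho_i+\tau w_i$. So $G'\ge0$ by proposition \ref{prop:hess}.

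\emph{Case (iii).} Here a triangle may degenerate. Condition \eqref{eq:bal} is convex in $\rho$, so it holds along the segment. In both geometries $h_j/h_i\ge\exp(-|\rho_i-\rho_j|)$, and therefore all $t_{ie}>0$. Call $e$ \emph{degenerate} if $\kappa R_e^2\ge1$, and for such an edge set $\alpha_e=\pi$ and $\varphi_{ie}=\varphi_{je}=0$. This extends the angles continuously.

The extended $T$ increases strictly with $\kappa$ until all edges are degenerate and $T=n\pi$. The given cells show that $\Theta<n\pi$. So $T=\Theta$ determines a continuous $\kappa(\tau)>0$, and with it the $\psi_i(\tau)$. Some edge is non-degenerate, so $\Theta\le2\pi$ implies that at most one edge is degenerate.

Suppose $\kappa R_e^2=1$ at $\tau_0$. For $\tau$ near $\tau_0$, the edge $e$ is degenerate if and only if
\[
\pi+\sum_{e'\ne e}\alpha_{e'}(h,R_e^{-2})\le\Theta .
\]
The left side is analytic in $\tau$. So again finitely many points divide $[0,1]$ into open intervals on which the set of degenerate edges is constant.

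If there is none, $G'\ge0$ by proposition \ref{prop:hess}. If there is one, the other triangles form a fan with angle $\Theta-\pi$ at the apex. Glue this fan to its mirror image along the two outer spokes. The result is a cell with constant angle sum $2\Theta-2\pi\le2\pi$, and it is convex because all $t_{ie}>0$. Proposition \ref{prop:hess}, applied to this cell and the symmetric extension of $w$, gives $2G'\ge0$.
\end{proof}

Now take two patterns as in theorem \ref{thm:unique}. Each vertex falls under one of the cases (i)--(iii). Since $\Phi_f$ is the sum of the $\psi_i$ over the corners of $f$,
\[
0=\sum_{f}(\Phi'_f-\Phi_f)(\rho'_f-\rho_f)=\sum_v\sum_{i\text{ at }v}(\psi_i'-\psi_i)(\rho_i'-\rho_i).
\]
By proposition \ref{prop:mono}, $\rho'-\rho$ is trivial at every vertex. As $\Sigma$ is connected, the radii agree, after scaling in the Euclidean case. By proposition \ref{prop:cell}, so do the $\kappa_v$. This proves theorem \ref{thm:unique}.

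\section{The proof of theorem \ref{thm:exist}}

Uniqueness follows from theorem \ref{thm:unique}, because \eqref{eq:bal} always holds if $\theta_e\ge\pi/2$. For existence we use the continuity method. Assumptions (a) and (b) prevent cells from degenerating, and the inequalities \eqref{eq:ineq} keep the radii away from zero.

\subsection{Cells do not degenerate}\label{sec:nondeg}

Assume (a). \emph{For radii with all $l_i\ge0$, the equation $T=\Theta_v$ has a unique solution $\kappa$ with non-degenerate triangles, and this solution is continuous in $h$.} For the first alternative in (a), this is proposition \ref{prop:cell}. For the second, all $t_{ie}$ are positive for any radii. So $\alpha_e>\theta_e\ge\pi/2$ for $\kappa>0$, and $T$ exceeds $2\pi$ before a triangle degenerates.

\begin{proposition}\label{prop:auto}
In a surface glued from non-degenerate triangles as in section \ref{sec:main}, a corner that satisfies (b) has $\psi_i<\pi$.
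\end{proposition}

\begin{proof}
If $\theta_e+\theta_{e'}\ge\pi$, then $l_i>-h_i(\cot\theta_e+\cot\theta_{e'})\ge0$.

Otherwise the face $f$ has at least three sides and $\Phi_f\le2\pi$. For each corner $k$ of $f$, let $x_k$ be the distance from $c_f$ to the apex; in the hyperbolic case, take its hyperbolic tangent. The two apexes of an edge have the same foot point on the line of centers. So
\begin{equation}\label{eq:foot}
x_k\cos\varphi_{ke}=x_{k'}\cos\varphi_{k'e}
\end{equation}
whenever a side $e$ of $f$ joins the corners $k$ and $k'$.

Suppose $\varphi_{ie}+\varphi_{ie'}\ge\pi$, with $\varphi_{ie}\ge\pi/2$, and let $k$ be the corner at the other end of $e$. By \eqref{eq:foot}, $e$ contributes at least $\pi$ to $\Phi_f$. A second such side would make $\Phi_f>2\pi$, so all angles at $c_f$ that belong to other sides are acute. Hence $\gamma_i=\pi-\varphi_{ie}$ and $\gamma_k=\pi-\varphi_{ke}$ are acute, and $x_k/x_i=\cos\gamma_i/\cos\gamma_k$.

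Now walk from $i$ to $k$ along the other sides. Each has an initial and a final angle at $c_f$, and all these angles sum to at most $\gamma_i+\gamma_k$. The first initial angle is $\varphi_{ie'}\ge\gamma_i$, and there is at least one more. So the final angles sum to less than $\gamma_k$, and the product of their cosines exceeds $\cos\gamma_k$. Multiplying the equations \eqref{eq:foot} gives $x_k/x_i<\cos\gamma_i/\cos\gamma_k$, a contradiction.
\end{proof}

\subsection{Small circles. The conditions are necessary}

For a nonempty set $I$ of corners of a cell, let $E(I)$ be the set of adjacent edges. In agreement with \eqref{eq:C}, put
\[
\sigma(I)=\sum_{e\in E(I)}\theta_e^*+L-\Theta=\pi|E(I)|+\sum_{e\notin E(I)}\theta_e-\Theta .
\]

\begin{proposition}\label{prop:limit}
Consider a sequence of cells with fixed $\theta$ and $\Theta$, and with $H=\max h_i\to\infty$. Suppose $h_i/H$ stays away from zero for $i\in I$ and tends to zero for $i\notin I$. If $\kappa H^2$ is bounded, then $\sum_{i\in I}\psi_i\to\sigma(I)$. If $\kappa H^2\to-\infty$, then $\sum_{i\in I}\psi_i\to\pi|I|$.
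\end{proposition}

Since $\kappa H^2<1$, one of the two cases occurs along a subsequence.

\begin{proof}
We use \eqref{eq:angles}. In the first case, $\lambda\to1$ and the $Y_e$ are bounded above. For $i\in I$ we have $\lambda h_i/A_i\to1$, so $\varphi_{ie}+\beta_{ie}\to\pi/2$. If $e$ joins $i\in I$ to $j\notin I$, then $t_{je}/h_j\to\infty$, so $\beta_{je}\to\pi/2$. Thus, for each $e\in E(I)$, the sum of $\alpha_e$ and the angles $\varphi_{ie}$ with $i\in I$ tends to $\pi$. For $e\notin E(I)$, \eqref{eq:alpha} gives $\alpha_e\to\theta_e$. Summing over all edges proves the claim.

In the second case, let $i\in I$. Then $t_{ie}/A_i$ is bounded, and $\lambda^2/Y_e^2\le(1+|\kappa|)/(1+|\kappa|h_i^2)\to0$. So $\varphi_{ie}\to\pi/2$.
\end{proof}

Now consider a cell of a pattern that satisfies (a). If $I$ consists of all corners, then
\[
\sum_{i\in I}\psi_i\le\sum_e(\pi-\alpha_e)=\sigma(I)<\pi|I|,
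\]
with equality in the first step exactly in the Euclidean case. If $I$ is a proper nonempty subset, we claim that $\sum_I\psi_i<\sigma(I)$. There are three cases.

Suppose $\Theta\le L$. For $\kappa=0$ the claim follows from $\varphi_{ie}+\varphi_{je}\le\theta^*_e$. For a convex cell, keep the radii fixed and let $\kappa\le0$ vary. By \eqref{eq:dT} and \eqref{eq:dphi},
\[
\frac{\partial}{\partial\kappa}\Big(T+\sum_{i\in I}\psi_i\Big)=\frac12\sum_ih_ib_i-\frac1{2\lambda}\sum_{i\in I}A_ib_i\ge0 .
\]
So the claim for $\kappa<0$ follows from the claim for $\kappa=0$.

Suppose $L<\Theta<\pi$. Since $|E(I)|\ge|I|+1$, we have $\sigma(I)>\pi|I|>\sum_I\psi_i$.

Finally, suppose that $\Theta>L$ and that the second alternative of (a) holds. Then there is a convex cell with angle $\Theta$ for any radii, and it has $\kappa>0$. Decrease all $\rho_i$ with $i\in I$ at the same rate. The sum $\sum_I\psi_i$ increases strictly by proposition \ref{prop:hess}, and it tends to $\sigma(I)$ by proposition \ref{prop:limit}. This proves the claim.

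At a non-ideal vertex, convexity also gives $\sum_I\psi_i<\pi|I|$. Now let $I$ be the set of corners that belong to $F'$, and sum over the vertices. If $F'\ne F$, then $I$ is proper and nonempty at some vertex. So the conditions of theorem \ref{thm:exist} are necessary.

\subsection{The conditions are sufficient}

Fix $\theta$ and $\Theta$. Let $U\subset(-\infty,0)^F$ be the open set of hyperbolic variables $\rho$ for which $l_i>0$ at all corners of non-ideal vertices. By section \ref{sec:nondeg}, each $\rho\in U$ defines a pattern. By proposition \ref{prop:hess}, the resulting map $\rho\mapsto\Phi(\rho)$ is a local diffeomorphism. We need two observations about sequences in $U$.

(1) \emph{If the sequence is bounded and $\rho_f\to0$, then $\Phi_f\to0$.} Indeed, at a corner $i$ of $f$ we have $h_i\to1$ and $A_i\to0$. The numbers $t_{ie}$ are eventually bounded below by a positive constant, because $h_j>1$. So is $\lambda$, because $\lambda^2>1-R_e^{-2}$. Moreover $\kappa$ is bounded below, since otherwise $T\to0$ along a subsequence, and so $Y_e$ is bounded. By \eqref{eq:angles}, $\varphi_{ie}\to0$.

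(2) \emph{Suppose $\min\rho\to-\infty$ and $\Phi(\rho)\to\Phi$. Pass to a subsequence along which every $\rho_f-\min\rho$ converges in $[0,\infty]$, and let $F'$ be the set of faces where the limit is finite. Then $\sum_{F'}\Phi_f\ge\sum_vC_v(F')$.} This follows from proposition \ref{prop:limit} at each vertex of $F'$. At an ideal vertex only its first case occurs.

\emph{The hyperbolic case.} Let $K$ be the set of all positive $\Phi$ that satisfy (b) and \eqref{eq:ineq}. It is convex, and $K\cap\Phi(U)$ is open in $K$. This intersection is not empty: constant vectors lie in $U$, and by (1) all their angles $\Phi_f$ are small if the constant is close to zero.

It is also closed in $K$. For suppose $\Phi(\rho)\to\Phi\in K$. By (2) the sequence is bounded, and by (1) a subsequence converges in $(-\infty,0)^F$. The limit has $l_i\ge0$ at all non-ideal vertices. By section \ref{sec:nondeg}, it defines a surface glued from non-degenerate triangles, with angles $\Phi$ and $\Theta$. By proposition \ref{prop:auto}, the limit lies in $U$. Hence $K\subset\Phi(U)$.

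\emph{The Euclidean case.} If $\Phi$ satisfies the Euclidean conditions, then $(1-1/m)\Phi\in K$ for $m\ge2$. Consider the corresponding hyperbolic patterns. They have no bounded subsequence. Otherwise the argument above would give a hyperbolic pattern with angles $\Phi$, although \eqref{eq:ineq} fails for $F'=F$.

So (2) applies, and it forces $F'=F$. With $H=\max h_f$, the vectors $h/H$ converge to a positive vector. Since $T(h,\kappa)=T(h/H,\kappa H^2)$, the numbers $\kappa_vH^2$ converge as well, by section \ref{sec:nondeg}. Thus $\lambda\to1$ and $A_i/h_i\to1$, and the angles \eqref{eq:angles} converge to those of a Euclidean surface glued from non-degenerate triangles. Its cone angles are $\Phi$ and $\Theta$. By proposition \ref{prop:auto}, it is a circle pattern. This proves theorem \ref{thm:exist}.

\section{Non-uniqueness. Proof of theorem \ref{thm:sharp}}

\subsection{Cone angles greater than $2\pi$}

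Let $\Theta_0>2\pi$. Choose an integer $n>\Theta_0/\pi$ and put $\alpha=\Theta_0/n$, so that $2\pi/n<\alpha<\pi$. Let $\Sigma$ be the sphere with two vertices joined by $n$ edges, all with the same angle $\theta\in(0,\alpha)$. For equal radii, the choice
\[
1-\kappa h^2=\sin^2(\theta/2)/\sin^2(\alpha/2)
\]
gives a pattern with $\alpha_e=\alpha$, by \eqref{eq:alpha}. This pattern and all nearby ones are balanced.

The form $S_v''$ is invariant under cyclic shifts. In the Euclidean case, \eqref{eq:H1} shows that the vector $w_j=\cos(2\pi mj/n)$, with $1\le m\le n/2$, has the eigenvalue
\[
\frac4{Y\sin\theta}\Big(\cos^2\frac\alpha2-\cos^2\frac\theta2\,\cos^2\frac{\pi m}n\Big).
\]
For $m=1$ this changes sign at the angle $\theta_0\in(0,\alpha)$ with $\cos(\theta_0/2)\cos(\pi/n)=\cos(\alpha/2)$. For $m\ge2$ it is positive near $\theta_0$.

Restrict to vectors $\rho$ near $0$ with $\rho_j=\rho_{-j}$ and $\sum\rho_j=0$. Then $\Phi$ has the same symmetry and a fixed sum. So $(\theta,\rho)\mapsto(\theta,\Phi)$ is a map between spaces of equal dimension, and its Jacobian determinant changes sign on a connected open set. Such a map is not injective.

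In the hyperbolic case, drop the condition $\sum\rho_j=0$. The additional eigenvalue, for constant $w$, is positive by \eqref{eq:H2}, where the parenthesis vanishes. The other eigenvalues tend to the Euclidean ones as the common radius tends to zero. So the determinant again changes sign. This proves (i).

\subsection{Unbalanced patterns}

We first construct two patterns in which one circle becomes much smaller while its cone angle decreases. Then we combine many copies.

Take a strictly convex spherical polygon with vertices $u_i$ and side lengths $\theta_e$, and an interior point $o$ with $h_i=\langle o,u_i\rangle>0$. Project it centrally to the tangent plane at $o$. By \eqref{eq:power} and \eqref{eq:alpha}, the image is a convex Euclidean cell with radii $1/h_i$, with $\kappa=1$ and with $\Theta=2\pi$.

Start from a strictly convex spherical quadrilateral $u_1u_2u_3u_4$ with a right angle at $u_1$ and $\theta_{12}=\theta_{41}=2\pi/3$. It is obtained by adding a thin triangle to the hypotenuse of the right triangle $u_4u_1u_2$. Keeping the side lengths, we may vary the angle $\gamma$ at $u_1$ near $\pi/2$. We define two cells depending on a small parameter $\delta>0$.

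For the first cell, fix $\gamma$ slightly greater than $\pi/2$. Then the pole of the side $u_4u_1$ is an interior point. Choose $o$ near it with $h_1=\delta$ and $h_4=\delta^2$. As $\delta\to0$, \eqref{eq:angles} gives $\varphi_{1,12}\to0$ and $\varphi_{1,41}\to\pi/3$. So $\psi_1\to\pi/3$.

For the second cell, fix $\gamma$ slightly less than $\pi/2$. The great circle $u_4^\perp$ crosses the side $u_1u_2$ at the distance $x<\pi/2$ from $u_1$ given by $\cot x=\sqrt3\cos\gamma$. Near the crossing, $h_1',h_2',h_3'$ are bounded away from zero. As an interior point with $h_4'>0$ approaches the crossing, $\varphi'_{1,12}\to0$. Meanwhile $\varphi'_{1,41}$ tends to a limit less than $\pi/3$, because $Y'_{41}\le\sqrt{1-h_1'^2}$ stays away from $1$. So we can choose interior points $o'$ with $h_4'=\delta^2$ for which $\psi_1'$ stays below $\pi/3$ by a fixed amount.

Use the first cell at both vertices of a sphere with two vertices and four edges. Subdivide the edges $41$ and $23$ by ideal vertices, giving both halves the old angle. Now every face has an ideal corner. Do the same with the second cell. For the two resulting patterns, put $w=\rho'-\rho$ and $\Delta=\Phi'-\Phi$. The angle of the ideal corner of face $1$ has the same limit in both patterns. So there are constants $\eta,M>0$ such that, as $\delta\to0$,
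\[
w_1\to-\infty,\qquad\Delta_1<-\eta,\qquad|w_2|,|w_3|,|w_4|<M,\qquad\sum|\Delta_f|<M .
\]
Also $\sum\Delta_f=0$, by the angle sum of Euclidean triangles. After a small perturbation of the radii, with $\Theta$ fixed, the $w_f$ are distinct.

Choose $N>M/\eta$ and take $2N$ copies of this sphere. On the first $N$ copies, exchange the two patterns. On the $m$th copy, scale the second pattern by $\exp(3Mm)$. Call face $1$ of each copy \emph{special}, and list all faces by decreasing $w$. If $\delta$ is small enough, the list begins with the special faces of the first $N$ copies. It continues with the other faces, copy by copy from $2N$ down to $1$, and it ends with the remaining special faces.

The sum of $\Delta$ over every proper nonempty initial segment of the list is positive. This is clear if the segment or its complement consists of special faces. Otherwise the segment ends within the non-special faces of some copy $m$. That copy contributes more than $-M$, and no other copy contributes a negative amount. If $m\le N$, each of the last $N$ copies contributes more than $\eta$. If $m>N$, each of the first $N$ copies does.

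It remains to cancel $\Delta$ by adding edges. To add an edge between faces $f$ and $g$, insert the ends of a new dual edge into the cyclic orders around $f$ and $g$, at ideal corners. This may change the topology, but it only splits or merges ideal vertices, and we keep $\kappa=0$ there. The effect on $\Phi_f$ and $\Phi_g$ is to add the angles of one kite. These angles sum to $2\theta^*$, and the one at $c_f$ is strictly decreasing in $\rho_f-\rho_g$. So if $w_f>w_g$, the new edge transfers a positive amount from $\Delta_f$ to $\Delta_g$. The amount depends continuously on $\theta$ and tends to zero as $\theta\to\pi$. With several such edges, any positive amount can be transferred.

From each face in the list to the next, transfer the sum of $\Delta$ over the initial segment that ends at this face. The resulting cellular surface is connected. It carries two patterns with the same $\theta$, $\Phi$ and $\Theta$, and $w$ is not constant. This proves (ii).

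\appendix
\section*{Appendix: The trigonometry of one triangle}

We derive \eqref{eq:angles}--\eqref{eq:dphi}, omitting the indices $i$ and $e$. Let $a$ be half the common chord of the two circles, let $d$ be the signed distance from $c_i$ to this chord, and let $y$ be the height of the triangle. The altitude divides the angle at the apex into the signed angles $\beta_{ie}$ and $\beta_{je}$.

For $\kappa=0$, the triangle has sides $r_i,r_j$ enclosing the angle $\theta$, and $y=a$. The cotangent rule gives $\cot\varphi=t/A$. In the right triangle with hypotenuse $r_i$ one then finds $\tan\beta=t/h$, together with $1/a=R$ or $\coth a=R$.

For general $\kappa$, \eqref{eq:power} puts the apex on the line of the chord, at the height given by $y^2=a^2-\kappa$ or $\cosh y=\lambda\cosh a$. In the Euclidean case this means $y=Ya$, and $\cot\varphi=\tan\beta=d/y$. In the hyperbolic case it means
\[
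\sinh y=Y\sinh a,\qquad\tanh y=\frac Y\lambda\tanh a,
\]
and we have $\cot\varphi=\sinh d/\tanh y$ and $\tan\beta=\tanh d/\sinh y$. Since $d$ does not depend on $\kappa$, this proves \eqref{eq:angles} and the criterion $\kappa R^2<1$.

The definitions give
\begin{align*}
h^2Y^2+t^2&=B^2R^2,& h_ih_j-t_{ie}t_{je}&=R^2\cos\theta,\\
A^2Y^2+\lambda^2t^2&=B^2(R^2+\eps),& h_it_{je}+h_jt_{ie}&=R^2\sin\theta .
\end{align*}
Thus $\cos\beta=hY/(BR)$ and $\sin\beta=t/(BR)$, and the addition formulas yield \eqref{eq:alpha}. Differentiating $\cos\alpha$ and $\tan\beta$, we get
\[
\frac{\partial\alpha}{\partial h_i}=\frac{\kappa t}{B^2Y},\qquad\frac{\partial\beta}{\partial\kappa}=\frac{ht}{2B^2Y}.
\]
Summation gives \eqref{eq:dT}. Finally, regard $\varphi$ as a function of $t$, $h$ and $\kappa$. Then
\[
\frac{\partial\varphi}{\partial t}=-\frac{\lambda A}{(R^2+\eps)Y},\qquad
\frac{\partial\varphi}{\partial h}=\frac{\lambda ht}{AY}\Big(\frac1{R^2+\eps}-\frac{\kappa}{B^2}\Big),\qquad
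\frac{\partial\varphi}{\partial\kappa}=-\frac{At}{2\lambda B^2Y}.
\]
Substituting $dh=-A_i\,d\rho_i$ and $\sin\theta\,dt=A_i\cos\theta\,d\rho_i-A_j\,d\rho_j$ gives \eqref{eq:dphi}.

\end{document}
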